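\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\def\Z{\mathbb Z}
\def\<{\langle}
\def\>{\rangle}
\def\G{\Gamma}
\def\g{\gamma}
\def\ab{{\rm ab}}
\DeclareMathOperator{\Mod}{Mod}

\title[Doubles of free groups and decision problems]{Doubles of Free Groups and Decision Problems in Right Angled Artin Groups and Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridson proved that the isomorphism, conjugacy and membership problems can be
unsolvable for finitely presented subgroups of a right angled Artin group, and hence of
the mapping class group of any surface of large genus. We give an elementary proof that
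uses no hyperbolic groups, small cancellation theory or cube complexes. It rests on two
observations. Every finitely presented group is the quotient of an explicit double of a
free group by a finitely generated normal subgroup. And there is a family of fibre
products, indexed by words, in which a copy of $\Z^4$ appears exactly when the word
represents the identity in a group with unsolvable word problem.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Mihailova \cite{mih} and Miller \cite{miller}, a group that contains a
direct product of two non-abelian free groups has finitely generated subgroups with
unsolvable decision problems. Most mapping class groups are of this kind. Finitely
\emph{presented} examples are much harder to find. They were first constructed by
Bridson \cite{bridson}, in response to questions of Farb \cite{farb}. In this note we give
an elementary proof of his results, which are as follows. By a surface we mean a
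connected orientable surface $S$ of finite type, with punctures and boundary allowed.

\begin{letterthm}\label{t:A}
For every surface $S$ of large enough genus, no algorithm decides isomorphism
among the finitely presented subgroups of $\Mod(S)$.
\end{letterthm}

\begin{letterthm}\label{t:B}
For every surface $S$ of large enough genus, some finitely presented subgroup of
$\Mod(S)$ has unsolvable conjugacy problem.
\end{letterthm}

\begin{letterthm}\label{t:C}
For every surface $S$ of large enough genus, some finitely presented subgroup of
$\Mod(S)$ has unsolvable membership problem.
\end{letterthm}

A \emph{right angled Artin group} (RAAG) is a group with finitely many generators whose
defining relations say that certain pairs of generators commute. Each RAAG embeds in
$\Mod(S)$ once the genus is large (Section \ref{s:mcg}), so the substance lies in the
next two theorems, also from \cite{bridson}. We prove both with the same group $A$.

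\begin{theorem}\label{t:iso}
For some RAAG $A$, no algorithm decides, given finite presentations of two subgroups
of $A$, whether they are isomorphic.
\end{theorem}

\begin{theorem}\label{t:cm}
Some RAAG $A$ has a finitely presented subgroup $P$ such that neither the conjugacy
problem of $P$ nor the membership problem for $P<A$ is solvable.
\end{theorem}

The proof in \cite{bridson} combines three substantial theorems. The first is Haglund
and Wise's version \cite{HW} of the Rips construction \cite{rips}, which produces
hyperbolic groups that virtually embed in RAAGs by the theory of special cube complexes.
The second is the 1-2-3 Theorem of Baumslag, Bridson, Miller and Short \cite{bbms}. The
third is Bridson and Miller's theorem on the isomorphism problem in products of
hyperbolic groups \cite{BM}.

We use none of the three. In place of the first we write down a double of a free group
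(Section \ref{s:rips}). The amalgamated subgroup has to contain certain elements but
need not satisfy any other condition, and a short argument with Marshall Hall's theorem
embeds a subgroup of finite index in a RAAG. In place of the second we verify one
presentation directly (Section \ref{s:cm}). In place of the third we add two generators
to that presentation and ask whether the resulting group contains $\Z^4$
(Section \ref{s:iso}). Beyond textbook facts, Theorems \ref{t:iso} and \ref{t:cm} then
need only a source of undecidability. As in \cite{bridson}, this is Boone's group, which
Collins and Miller \cite{CM} showed to be aspherical.

The plan of following a Rips construction by a fibre product comes from \cite{bbms}.
Rips constructions that yield graphs of free groups appear in \cite{wise} and
\cite{HW}; we have not seen the double used here, or the $\Z^4$ test, elsewhere. Other
debts are recorded where they arise. For the membership problem alone, Kazachkov
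\cite{kaz} has recently obtained much sharper results by encoding two-counter machines
in square complexes: the RAAG defined by a pentagon has a finitely generated free
subgroup with unsolvable membership problem. Being free, that subgroup has solvable
conjugacy problem.

\section{Preliminaries}

We refer to \cite{miller} for decision problems. From \cite{LS} and \cite{serre} we use
normal forms in amalgams and HNN extensions, the action of an amalgam on its Bass--Serre
tree, and the Kurosh subgroup theorem. We also use Marshall Hall's theorem
\cite{hall,stallings}: a finitely generated subgroup of a finitely generated free group
is a free factor of a subgroup of finite index. We write $[g,h]=ghg^{-1}h^{-1}$.

A presentation is \emph{aspherical} if its 2-complex has contractible universal cover.

\begin{theorem}[\cite{CM}]\label{t:boone}
There is a finite aspherical presentation of a group with unsolvable word problem.
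\end{theorem}

Let $\<X\mid R\>$ be a finite aspherical presentation of $Q=F/L$, where $F$ is free on
$X$. We need three standard facts.
\begin{enumerate}
\item[(A1)] $Q$ is torsion-free, as it has a finite-dimensional classifying space.
\item[(A2)] Each subgroup of finite index in $Q$ has a finite aspherical presentation:
collapse a maximal tree in the corresponding covering space.
\item[(A3)] The $\Z Q$-module $L_\ab=L/[L,L]$ is free on the classes of the relators.
Indeed, $L_\ab$ is the module of 1-cycles in the universal cover, and the boundary map
identifies this with the module of 2-chains.
\end{enumerate}

\section{A Rips construction from doubles of free groups}\label{s:rips}

Let $V$ be a finitely generated free group and let $E<V$ be finitely generated. Take a
second copy $\bar V=\{\bar v\mid v\in V\}$. The \emph{double} $V*_E\bar V$ is obtained
from $V*\bar V$ by imposing the relation $e=\bar e$ for each generator $e$ of $E$. It is
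finitely presented.

\subsection{Embedding doubles in RAAGs}
The following lemma is contained in a much more general theorem of Li \cite{li}, whose
proof uses special cube complexes. For free groups there is a direct argument.

\begin{lemma}\label{l:embed}
The double $V*_E\bar V$ has a subgroup of finite index that embeds in a RAAG.
\end{lemma}

\begin{proof}
Suppose that a group $H$ acts on a set $\Omega$, and hence on the free group
$F(\Omega)$. If $t_1,\dots,t_m\in\Omega$ represent the orbits and $H_i$ is the
stabiliser of $t_i$, then
\begin{equation}\label{e:perm}
F(\Omega)\rtimes H=\<H,t_1,\dots,t_m\mid [t_i,h]=1\ \ (h\in H_i,\ 1\le i\le m)\>,
\end{equation}
because the relations say precisely that $gt_ig^{-1}$, for $g\in H$, depends only on the
point $g\cdot t_i$.

Take $\Omega=V/E$. Then $F(\Omega)\rtimes V=\<V,t\mid [t,e]=1\ (e\in E)\>$, and by
Britton's lemma the double embeds in this group via $v\mapsto v$,
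$\bar v\mapsto tvt^{-1}$. So it is enough to embed $F(\Omega)\rtimes W$ in a RAAG for
some $W<V$ of finite index.

By Hall's theorem, $E$ is a free factor of a subgroup of finite index in $V$. Let $W$ be
the normal core of that subgroup. By Kurosh's theorem $W\cap E$ is a free factor of $W$.
Hence so is every point stabiliser $W\cap vEv^{-1}=v(W\cap E)v^{-1}$.

There are finitely many $W$-orbits in $\Omega$, say $Wt_1,\dots,Wt_m$. Let the direct
power $W^m$ act on $\Omega$, with the $i$-th factor acting as before on $Wt_i$ and
trivially on the other orbits. The diagonal map $W\to W^m$ gives an embedding
$$F(\Omega)\rtimes W\hookrightarrow F(\Omega)\rtimes W^m .$$
In the $i$-th factor, choose a basis that extends a basis of the stabiliser of $t_i$ in
$W$. These bases together present $W^m$ as a RAAG, and the stabiliser of each $t_i$ in
$W^m$ is generated by some of the basis elements. So \eqref{e:perm} presents
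$F(\Omega)\rtimes W^m$ as a RAAG.
\end{proof}

\subsection{The construction}
Let $G=\<X\mid R\>$ be a finitely presented group, with $X=\{x_1,\dots,x_\ell\}$. Let
$V$ be free on $X\sqcup Y$, where $Y=\{y_1,\dots,y_\ell\}$, and put
$$C=\{[x,y]\mid x\in X^{\pm1},\ y\in Y^{\pm1}\}.$$
Let $E<V$ be generated by $R$, by $C$, and by the elements
$$d_i=x_iy_i\quad(1\le i\le \ell),\qquad zcz^{-1}\quad(c\in C,\ z\in X^{\pm1}\cup Y^{\pm1}).$$
Define $D=V*_E\bar V$, and let $K<D$ be the subgroup generated by the finite set
$Y\cup\bar X\cup C$.

\begin{prop}\label{p:rips}
The subgroup $K$ is normal in $D$, and $D/K\cong G$.
\end{prop}

\begin{proof}
For $x\in X^{\pm1}$, $y\in Y^{\pm1}$ and $c\in C$, the following hold in $D$:
\begin{align*}
xyx^{-1}&=[x,y]\,y, & xcx^{-1}&=\bar xc\bar x^{-1},\\
\bar y\bar x\bar y^{-1}&=[x,y]^{-1}\bar x, & \bar yc\bar y^{-1}&=ycy^{-1}.
\end{align*}
Each right-hand side lies in $K$. So the letters of $X^{\pm1}$ conjugate
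$K_1=\<Y,C\>$ into $K$, and the letters of $\bar Y^{\pm1}$ conjugate $K_2=\<\bar X,C\>$
into $K$. Since $d_i=x_iy_i$ with $y_i\in K_1$, the elements $d_i^{\pm1}$ conjugate
$K_1$ into $K$. Since also $d_i=\bar x_i\bar y_i$ with $\bar x_i\in K_2$, they conjugate
$K_2$ into $K$. Thus the $d_i$ normalise $K=\<K_1,K_2\>$. Together with $K$ they
generate $D$, so $K$ is normal.

As $C$ lies in the normal closure of $Y$, we obtain $D/K$ by killing $Y$ and $\bar X$.
This turns the relations $r=\bar r$ into $r=1$ and the relations $d_i=\bar d_i$ into
$x_i=\bar y_i$. The other relations become trivial, so the quotient is $G$.
\end{proof}

The next lemma does the work that hyperbolicity does in \cite{bridson}.

\begin{lemma}\label{l:abelian}
Suppose that $x_1$ has infinite order in $G$. Then
\begin{enumerate}
\item for each $k\ne0$, the centraliser of $y_1^k$ in $D$ is $\<y_1\>$;
\item $K$ contains $\Z^2$, and $D$ does not contain $\Z^3$.
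\end{enumerate}
\end{lemma}

\begin{proof}
The homomorphism $V\to G\times G$ given by $x_i\mapsto(x_i,1)$, $y_i\mapsto(1,x_i)$
sends $E$ into the diagonal. So $E$ contains neither $x_1$ nor any $V$-conjugate of
$y_1^k$.

(1) In the Bass--Serre tree, $y_1^k$ fixes the vertex with stabiliser $V$ but no edge at
that vertex, so it fixes no other vertex. Its centraliser therefore lies in the free
group $V$, and equals $\<y_1\>$.

(2) Let $\rho:D\to V$ be the retraction $\bar v\mapsto v$. Its kernel acts freely on the
tree and so is free. Hence abelian subgroups of $D$ are cyclic-by-cyclic, which rules
out $\Z^3$. Now put $c=[x_1,y_1]$. The relations
$x_1^{\pm1}cx_1^{\mp1}=\bar x_1^{\pm1}c\bar x_1^{\mp1}$ show that $c$ commutes with
$$b=(\bar x_1^{-1}x_1)(\bar x_1x_1^{-1}),$$
and $b\in K$ because $K$ is normal. Since $x_1\notin E$, the normal form theorem shows
that $b$ has infinite order. As $\rho(b)=1$ and $\rho(c)\neq 1$, we have
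$\<b,c\>\cong\Z^2$.
\end{proof}

\begin{corollary}\label{c:seq}
There is an exact sequence $1\to N\to\G\overset{p}\to Q\to1$ in which
\begin{enumerate}
\item $\G$ is a finitely presented subgroup of a RAAG $A_0$, and $N$ is finitely generated;
\item $Q$ has a finite aspherical presentation and unsolvable word problem;
\item some $a\in N$ has centraliser $C_\G(a)\subset N$;
\item $N$ contains $\Z^2$, and $\G$ does not contain $\Z^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the construction to the group $G$ of Theorem \ref{t:boone}. By (A1) we may number
its generators so that $x_1$ has infinite order. Let $\G<D$ be given by Lemma
\ref{l:embed}, and put $N=K\cap\G$ and $Q=\G/N$. The groups $N,\G,Q$ have finite index
in $K,D,G$ respectively. This gives (1), and with Lemma \ref{l:abelian} it gives (4).
Item (2) follows from (A2) and the fact that solvability of the word problem passes from
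a subgroup of finite index to the whole group. For (3), take a non-trivial power
$a\in\G$ of $y_1$. Then $C_\G(a)=\<y_1\>\cap\G\subset N$.
\end{proof}

\section{The conjugacy and membership problems}\label{s:cm}

Fix the sequence of Corollary \ref{c:seq}. From now on $\<X\mid R\>$ denotes a finite
aspherical presentation of $Q$. Let $F$ be free on $X$, let $q:F\to Q$ be the quotient
map, and let $L=\ker q$. Choose a homomorphism $f:F\to\G$ with $pf=q$. The groups in
Theorem \ref{t:cm} will be
$$A=A_0\times(F*\Z^2)\qquad\text{and}\qquad P=\{(\g,u)\in\G\times F\mid p(\g)=q(u)\}.$$
Clearly $A$ is a RAAG containing $P$. Moreover $P=N\rtimes F$, where $n\in N$ is
identified with $(n,1)$ and $u\in F$ with $(f(u),u)$.

\subsection{A finite presentation}
The next proposition is a case of the asymmetric 1-2-3 Theorem \cite{bhms}, and our
presentation is modelled on those in \cite{bbms,bhms}. We verify it by abelianising, a
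device familiar from the theory of crossed modules \cite{BH}.

\begin{prop}\label{p:fp}
The group $P$ is finitely presented.
\end{prop}

\begin{proof}
Let $T$ be a finite generating set of $N$. Then $\G$ is generated by $T\sqcup X$, with
$x$ standing for $f(x)$. There are words $u_{x,n}$ and $v_r$ over $T$ such that the
following hold in $\G$:
\begin{align}
xnx^{-1}&=u_{x,n} &&(x\in X^{\pm1},\ n\in T),\label{e:conj}\\
r&=v_r &&(r\in R).\label{e:rel}
\end{align}
In the group defined by these relations, $\<T\>$ is normal with quotient $Q$, so the
kernel of the map to $\G$ lies in $\<T\>$. As $\G$ is finitely presented, we get a
presentation of $\G$ by adding a finite set $J$ of relators that are words over $T$.

Put $z_r=v_r^{-1}r$. Let $\tilde P$ be the group with generators $T\sqcup X$, subject to
\eqref{e:conj}, the relators $J$, and
$$[z_r,n]=1\qquad(r\in R,\ n\in T).$$
The assignment $n\mapsto(n,1)$, $x\mapsto(f(x),x)$ sends $z_r$ to $(1,r)$, so it defines
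an epimorphism $\theta:\tilde P\to P$. We show that $\theta$ is injective.

In $\tilde P$, let $M=\<T\>$, which is normal by \eqref{e:conj}, and let $Z$ be the
normal closure of the $z_r$. The two coordinates of $\theta$ are the quotient maps onto
$\tilde P/Z=\G$ and $\tilde P/M=F$. Hence $\ker\theta=M\cap Z$, and the second
coordinate gives an exact sequence
$$1\to M\cap Z\to Z\to L\to1 .$$
The centraliser of $M$ is normal and contains each $z_r$, so $[M,Z]=1$ and this
extension is central. It splits because $L$ is free. Thus $Z\cong(M\cap Z)\times L$, and
$M\cap Z$ is isomorphic to the kernel of $Z_\ab\to L_\ab$.

Conjugation makes $Z_\ab$ a module over $\tilde P/MZ=Q$, generated by the classes of the
$z_r$. By (A3), the module homomorphism $Z_\ab\to L_\ab$ takes these generators to a
free basis. It is therefore injective, and $M\cap Z=1$.
\end{proof}

The two reductions that follow are of the kind introduced by Mihailova \cite{mih} and
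Miller \cite{miller}; compare \cite[Section 3]{bbms} and \cite[Section 3]{bridson}.

\subsection{The membership problem}
For $w\in F$, the element $(1,w)\in A$ belongs to $P$ exactly when $q(w)=1$. Since $Q$
has unsolvable word problem, the membership problem for $P<A$ is unsolvable.

\subsection{The conjugacy problem}
Let $a$ be as in Corollary \ref{c:seq}(3). Since $Q$ is not free, we can fix a
non-trivial $r\in L$. Its centraliser in $F$ is generated by a root of $r$, so
$C_F(r)\subset L$ by (A1). For $w\in F$ define
$$g_w=(f(w)\,a\,f(w)^{-1},\,r)=(f(w),w)\,(a,1)\,(f(w),w)^{-1}\,(1,r).$$
The second expression computes $g_w$ from $w$ as a word in the generators of $P$.

\begin{lemma}
The element $g_w$ is conjugate to $(a,r)$ in $P$ if and only if $q(w)=1$.
\end{lemma}

\begin{proof}
If $q(w)=1$, then $(f(w),1)$ lies in $P$ and conjugates $(a,r)$ to $g_w$. Conversely,
suppose that $(\g,u)(a,r)(\g,u)^{-1}=g_w$ with $(\g,u)\in P$. The second coordinate
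gives $u\in C_F(r)\subset L$, so $\g\in N$. The first gives
$f(w)^{-1}\g\in C_\G(a)\subset N$. Hence $f(w)\in N$, that is, $q(w)=1$.
\end{proof}

So $P$ has unsolvable conjugacy problem, and Theorem \ref{t:cm} is proved.

\section{The isomorphism problem}\label{s:iso}

Following an idea that goes back to Miller \cite{miller} (see also \cite{BM}), we vary
the action in a semidirect product. Let $B=F*\Z^2$, and let $s,t$ be a basis of $\Z^2$.
For $w\in F$, extend $q$ to $q_w:B\to Q$ by setting $q_w(s)=q(w)$ and $q_w(t)=1$. Define
$$H_w=\{(\g,b)\in\G\times B\mid p(\g)=q_w(b)\}<A .$$
The projection $H_w\to B$ has kernel $N\times1$, and it has the section
$x\mapsto(f(x),x)$, $s\mapsto(f(w),s)$, $t\mapsto(1,t)$. So $H_w=N\rtimes(F*\Z^2)$,
where $s$ acts on $N$ as $w$ does and $t$ acts trivially. Since $P=N\rtimes F$, it
follows that
\begin{equation}\label{e:Hw}
H_w=\<\,P,s,t\mid [s,t]=1,\ \ sns^{-1}=wnw^{-1},\ \ tnt^{-1}=n\quad(n\in T)\,\>.
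\end{equation}
Inserting the fixed presentation of $P$ from Proposition \ref{p:fp}, we obtain a finite
presentation of $H_w$ that can be written down from $w$, as can the images of its
generators in $A$.

\begin{lemma}\label{l:Z4}
The group $H_w$ contains $\Z^4$ if and only if $q(w)=1$.
\end{lemma}

\begin{proof}
We use Corollary \ref{c:seq}(4). If $q(w)=1$, then $H_w$ contains $N\times\<s,t\>$, and
hence $\Z^4$.

Conversely, let $U<H_w$ be isomorphic to $\Z^4$. Its projection to $\G$ has rank at most
$2$, so the kernel of this projection contains $\Z^2$. That kernel lies in
$1\times\ker q_w$. By Kurosh's theorem, every copy of $\Z^2$ in $B$ is conjugate into
$\<s,t\>$. So the normal subgroup $\ker q_w$ contains a subgroup of finite index in
$\<s,t\>$, and in particular some $s^k$ with $k>0$. Then $q(w)^k=1$, and $q(w)=1$ by
(A1).
\end{proof}

\subsection*{Proof of Theorem \ref{t:iso}}
If $q(w)=1$, then $H_w=H_1$. If $q(w)\ne1$, then $H_w\not\cong H_1$ by Lemma \ref{l:Z4}.
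An algorithm deciding which of the presentations \eqref{e:Hw} define a group isomorphic
to $H_1$ would therefore solve the word problem in $Q$. \qed

\section{Embedding RAAGs in mapping class groups}\label{s:mcg}

The passage to mapping class groups is the standard one used in \cite{bridson}; see
\cite{CP,CW}. We quote the following case of a theorem of Koberda.

\begin{theorem}[{\cite[Theorem 1.1]{koberda}}]\label{t:twists}
Let $\alpha_1,\dots,\alpha_m$ be pairwise non-isotopic essential simple closed curves on
a surface of negative Euler characteristic, possibly punctured, with empty boundary. For
all large $k$, the $k$-th powers of the Dehn twists in these curves are the standard
generators of a RAAG, two of them commuting exactly when the curves can be made
disjoint.
\end{theorem}

\subsection*{Proof of Theorems \ref{t:A}, \ref{t:B} and \ref{t:C}}
Take an oriented annulus for each standard generator of $A$. For each pair of generators
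that do not commute, plumb the two annuli together once, respecting orientations and
using disjoint squares for different pairs. Glue the whole boundary of the result to a
single sphere with holes, obtaining a closed oriented surface of some genus $g_0$. Every
surface $S$ of genus at least $\max\{g_0,2\}$ arises from this one by adding handles,
punctures and boundary components away from the annuli.

The union of the core curves does not separate $S$. So each core is essential, and no
two disjoint cores are isotopic. Two cores that meet do so once, transversely, so they
are not isotopic and cannot be made disjoint. By Theorem \ref{t:twists}, high powers of
the twists in the cores define an embedding $A\to\Mod(S)$. (If $S$ has boundary, check
injectivity after composing with $\Mod(S)\to\Mod(S\smallsetminus\partial S)$.)

The subgroups $H_w$ now prove Theorem \ref{t:A}, and $P$ proves Theorem \ref{t:B}. An
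algorithm for membership of $P$ in $\Mod(S)$ could be applied to words in the generators
of $A$, so $P$ also proves Theorem \ref{t:C}. \qed

\end{document}
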